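# A short proof of the Creutz–Viray theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Creutz and Viray proved that, on a torsor of period $d$ under an abelian variety, any Brauer–Manin obstruction given by a subgroup of the Brauer group is already given by its $d$-primary part. We give a one-page proof, based on the fact that translations act unipotently on the Brauer group. It uses neither the structure of the Picard and Brauer groups of abelian varieties nor any consequence of Faltings's theorems. The argument extends to all finite quotients of torsors, including Kummer varieties. For bielliptic surfaces we remove the hypothesis on Tate–Shafarevich groups, except in one case, where we show that the published statement fails.

## 1. Introduction

Let $k$ be a number field with adele ring $\mathbf A$, and let $X$ be a smooth projective geometrically integral $k$-variety. For a subgroup $B\subset\operatorname{Br}X$, let $X(\mathbf A)^B$ be the set of $(x_v)\in\prod_vX(k_v)$ such that $\sum_v\operatorname{inv}_v\alpha(x_v)=0$ for all $\alpha\in B$. Let $B[d^\infty]$ be the subgroup of elements killed by a power of $d$. The *period* of a torsor $V$ under an abelian variety $A$ is the order of its class in $H^1(k,A)$.

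The main theorem of Creutz and Viray is the following.

**Theorem A** ([CV, Theorem 1.2]). *Let $V$ be a $k$-torsor under an abelian variety, let $d\ge1$ be a multiple of its period, and let $B\subset\operatorname{Br}V$ be any subgroup. If $V(\mathbf A)^B=\emptyset$, then $V(\mathbf A)^{B[d^\infty]}=\emptyset$.*

By restriction and corestriction, the period divides the degree of every zero-cycle. So $d$ may be taken to be the degree of any ample line bundle on $V$.

### Previous work

The only proof of Theorem A at full strength that I know is the original one [CV, Lemmas 4.6–4.8]. It computes the action of multiplication by $n$ on $\operatorname{Pic}^0\bar V$, $\operatorname{NS}\bar V$ and $\operatorname{Br}\bar V$, and follows this action through the filtration
$$\operatorname{Br}_0V\subset\operatorname{Br}_{1/2}V\subset\operatorname{Br}_1V\subset\operatorname{Br}V.$$
It then uses the finiteness of $\operatorname{Br}V/\operatorname{Br}_{1/2}V$. That comes from the Skorobogatov–Zarhin theorem [SZ1], which rests on Faltings's work.

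Creutz [Cr] proved a variant of the part of this argument that kills Brauer classes, again by a chase through the Picard and Néron–Severi groups. He deduced that locally constant classes capture the obstruction. Nakahara [Na] extended Theorem A to fibrations. His argument is direct in genus one, but quotes [CV, Lemma 4.6] in higher dimension.

The analogue for Kummer varieties is due to Skorobogatov–Zarhin [SZ2], Creutz–Viray and Skorobogatov [CV, Theorems 1.7 and 1.8]. A shorter deduction from the same lemma appears in [Na]. Zhu [Zh] treats quotients by certain automorphisms of prime order, also using [SZ1].

### What is new

**Section 2 is a complete proof of Theorem A.** The analysis of the Brauer group is replaced by one identity, valid over every field of characteristic zero:
$$\alpha(x+N^2b)=\alpha(x)\qquad\text{whenever }N\alpha=0.$$
Its proof takes a few lines and computes no cohomology group. The theorem then follows from the Chinese remainder theorem and a corestriction.

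The rest of the paper is not needed for Theorem A. It treats the applications made in [CV].

* Section 3 extends Theorem A to every smooth projective model of every finite quotient of $V$. This contains [CV, Theorems 1.7, 1.8 and 4.1].
* Section 4 proves the bielliptic theorem [CV, Theorem 1.4] without its hypothesis on Tate–Shafarevich groups, outside one exceptional case.
* The appendix gives a counterexample to that theorem in the exceptional case.

**Borrowed ideas.** The compactness reduction, and the idea of moving an adelic point by a self-map of $V$, come from [CV]. The remark that the divisible group $A(\bar k)$ acts trivially on finite groups, corestriction from a fibre of $V\to A$, and twisting place by place all occur in [SZ2]. In genus one, the map $\varphi$ below is essentially the construction in [Na]. Over $p$-adic fields, Lemma 1 is related to Gazaki's results on zero-cycles [Ga].

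## 2. Proof of Theorem A

We use the following textbook facts [CTS, Mi].

* The Kummer sequence, the Hochschild–Serre spectral sequence, and the finiteness of $H^q(\bar V,\mu_N)$.
* Corestriction of Brauer classes along a finite étale algebra commutes with base change. Its composite with restriction is multiplication by the degree.
* The group $\operatorname{Br}V$ is torsion, each $V(\mathbf A)^B$ is closed in the compact space $V(\mathbf A)$, and the local invariants of an element of $\operatorname{Br}k$ sum to zero.

In the two lemmas, $K$ is any field of characteristic zero, $V$ is a torsor under an abelian variety $A$ over $K$, and $L$ ranges over all field extensions of $K$.

**Lemma 1.** *If $\alpha\in(\operatorname{Br}V)[N]$, then $\alpha(x+N^2b)=\alpha(x)$ for all $x\in V(L)$ and $b\in A(L)$.*

*Proof.* We may assume $L=K$. Let $\tau\colon V\to V$ be translation by $b$. By the Kummer sequence, $\alpha$ lifts to $H=H^2(V,\mu_N)$. So it suffices to show that $(\tau^*)^{N^2}=1$ on $H$.

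A divisible group has no nontrivial finite quotient, so $A(\bar K)$ acts trivially on the finite groups $H^q(\bar V,\mu_N)$. The spectral sequence
$$H^p(K,H^q(\bar V,\mu_N))\Rightarrow H^{p+q}(V,\mu_N)$$
therefore gives $H$ a filtration with three graded pieces, on each of which $\tau^*$ is the identity. Thus $u=\tau^*-1$ satisfies $u^3=0$, and
$$(\tau^*)^{N^2}=1+N^2u+\binom{N^2}{2}u^2=1,$$
because $N$ kills $H$ and divides $\binom{N^2}2$. ∎

Suppose now that $d$ kills the class of $V$. The quotient $V/A[d]$ is a torsor under $A/A[d]\cong A$ with class $d[V]=0$. So there is a $K$-morphism
$$h\colon V\to A\qquad\text{with}\qquad h(x+b)=h(x)+db.\tag{1}$$
The fibre $Z=h^{-1}(0)$ is finite étale of degree $d^{2\dim A}$.

Let $a,m$ be positive integers with $\gcd(m,ad)=1$. By the Chinese remainder theorem, choose $t>0$ with
$$a^2\mid t,\qquad m^2\mid 1+dt.$$
Define $\varphi\colon V\to V$ by
$$\varphi(x)=x+t\,h(x).$$

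**Lemma 2.**

1. *If $\alpha\in(\operatorname{Br}V)[a]$, then $\alpha(\varphi(x))=\alpha(x)$ for all $x\in V(L)$.*
2. *If $\beta\in(\operatorname{Br}V)[m]$, there is $\beta_0\in(\operatorname{Br}K)[m]$ such that $\beta(\varphi(x))=(\beta_0)_L$ for all $L$ and all $x\in V(L)$.*

*Proof.* Part 1 is Lemma 1, since $a^2\mid t$.

For part 2, let $z$ be a closed point of $Z_L$. Over its residue field $L(z)$ we have $h(x)=d(x-z)$, so
$$\varphi(x)=z+(1+dt)(x-z).$$
Since $m^2\mid 1+dt$, Lemma 1 gives $\beta(\varphi(x))_{L(z)}=\beta(z)$. Corestrict to $L$ and sum over $z$:
$$(\deg Z)\,\beta(\varphi(x))=\bigl(\operatorname{cores}_{Z/K}(\beta|_Z)\bigr)_L.$$
As $\deg Z$ is invertible modulo $m$, we may take $\beta_0=(\deg Z)^{-1}\operatorname{cores}_{Z/K}(\beta|_Z)$. ∎

*Proof of Theorem A.* Suppose $(x_v)\in V(\mathbf A)^{B[d^\infty]}$. By compactness, it suffices to show that $V(\mathbf A)^{B'}\neq\emptyset$ for each finite subgroup $B'\subset B$.

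Write $|B'|=am$, where $a$ divides a power of $d$ and $m$ is prime to $d$. Then $B'=B'[a]\oplus B'[m]$. Take $\varphi$ as above. The adelic point $(\varphi(x_v))$ is orthogonal to $B'[a]$ by Lemma 2(1). It is orthogonal to $B'[m]$ by Lemma 2(2) and reciprocity. ∎

## 3. Finite quotients and Kummer varieties

**Theorem B.** *Let $V$ be a $k$-torsor of period $P$ under an abelian variety $A$. Let $G$ be a finite $k$-group scheme acting faithfully on the variety $V$, and let $X$ be a smooth projective variety birational to $V/G$. Let $d\geq 1$ be divisible by every prime factor of $P|G|$. Then for every subgroup $B\subset\operatorname{Br}X$,*
$$X(\mathbf A)^B=\emptyset\quad\Longrightarrow\quad X(\mathbf A)^{B[d^\infty]}=\emptyset.$$

The case $G=1$ is [CV, Theorem 4.1]. Kummer varieties have $P\mid2$ and $|G|=2$, so $d=2$ gives [CV, Theorems 1.7 and 1.8]. Degrees on a K3 surface are even, so on a Kummer surface $d$ can be the degree of any ample line bundle.

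We use two more standard facts [CTS]. First, evaluation of a Brauer class on $X(k_v)$ is locally constant. Second, Brauer classes pull back along a rational map from a smooth variety to $X$. Indeed, the map is defined outside codimension two, and by purity removing such a subset does not change the Brauer group.

*Proof.* Replacing $d$ by a power, assume that $P|G|$ divides $d$. Choose $h_0$ satisfying (1) for the integer $d/|G|$. By rigidity, each $g\in G(\bar k)$ induces a group automorphism of $\bar A$ such that $g(x+b)=gx+gb$. The morphism
$$h=\sum_{g\in G(\bar k)}g\circ h_0\circ g^{-1}$$
is defined over $k$, is $G$-equivariant, and satisfies (1) for $d$.

Take $(x_v)\in X(\mathbf A)^{B[d^\infty]}$ and a finite subgroup $B'=B'[a]\oplus B'[m]$ of $B$, as before. The associated map $\varphi$ is surjective and commutes with $G$. It therefore descends along $\pi\colon V\dashrightarrow X$ to a dominant rational map $\varphi_X\colon X\dashrightarrow X$.

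Let $U\subset X$ be a dense open set over which $\pi$ is a $G$-torsor. By local constancy and the implicit function theorem, we can move each $x_v$, without changing the values of $B'$, so that $x_v$ and $y_v=\varphi_X(x_v)$ both lie in $U(k_v)$. It suffices to show that $(y_v)$ is orthogonal to $B'$.

*Let $\alpha\in B'[a]$.* Choose $p\in V(\bar k_v)$ over $x_v$. For each $\sigma\in\operatorname{Gal}(\bar k_v/k_v)$ there is a unique $g_\sigma\in G(\bar k_v)$ with $g_\sigma\sigma(p)=p$. Letting $\sigma$ act by $g_\sigma\sigma$ defines a twist $A'$ of $A_{k_v}$ and a twist $V'$ of $V_{k_v}$, which is a torsor under $A'$. On these twists, the point $p$ and the maps $h,\varphi,\pi$ are defined over $k_v$. Lemma 2(1), applied to the pullback of $\alpha$ to $V'$, gives $\alpha(y_v)=\alpha(x_v)$.

*Let $\beta\in B'[m]$.* Let $\beta_0\in(\operatorname{Br}k)[m]$ be the class attached to $\pi^*\beta\in\operatorname{Br}V$ by Lemma 2(2). For each closed point $p$ of the fibre over $x_v$,
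$$\beta(y_v)_{k_v(p)}=(\pi^*\beta)(\varphi(p))=(\beta_0)_{k_v(p)}.$$
This fibre has degree $|G|$, which is prime to $m$. Corestriction gives $\beta(y_v)=(\beta_0)_{k_v}$, and reciprocity finishes the proof. ∎

## 4. Bielliptic surfaces

We recall the Bagnera–de Franchis classification [Be, Chapters VI and VIII]. A bielliptic surface $X$ satisfies $\bar X\cong(A\times C)/G$. Here $A$ and $C$ are elliptic curves, $G$ acts faithfully on both, the action on $A$ is by translations, and $C/G\cong\mathbf P^1$. The group $G$ is a $2$-group or one of $\mathbf Z/3$, $\mathbf Z/6$, $(\mathbf Z/3)^2$.

The canonical bundle has order $n$ equal to the exponent of $G$, and the associated $\mu_n$-cover is geometrically an abelian surface. The lattice $\operatorname{Num}\bar X$ has rank two. The Albanese map $\psi\colon X\to E=\operatorname{Alb}^1_X$ is geometrically the projection to $A/G$.

**Theorem C.** *Let $X$ be a bielliptic surface over $k$ with an ample line bundle $\mathcal L$ of degree $e$. Put $d=3e$ if $G\cong(\mathbf Z/3)^2$ and $3\nmid e$, and put $d=e$ otherwise. If $X(\mathbf A)^{\operatorname{Br}X}=\emptyset$, then $X(\mathbf A)^{(\operatorname{Br}X)[d^\infty]}=\emptyset$.*

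*Proof.* The canonical bundle gives a $\mu_n$-torsor $V\to X$ over $k$. The surface $V$ is a torsor under its Albanese variety and has a zero-cycle of degree $ne$. So Theorem B applies with the integer $ne$. Since $e$ is even by Riemann–Roch, we are done unless $3\nmid e$ and $G$ is cyclic of order $3$ or $6$.

In that case we show that $\psi$ has a section. The group $G$ has respectively three fixed points or one fixed point $c\in C$. Each gives a curve $\Sigma_c=(A\times\{c\})/G$. If $F$ is a geometric fibre of $\psi$, then $\Sigma_c^2=F^2=0$ and $\Sigma_c\cdot F=1$. Hence $\Sigma_c,F$ form a basis of $\operatorname{Num}\bar X$, and
$$e=2(\mathcal L\cdot F)(\mathcal L\cdot\Sigma_c).$$
In particular, $3\nmid\mathcal L\cdot F$.

An integral curve $\Sigma$ with $\Sigma^2=0$ and $\Sigma\cdot F=1$ is numerically equivalent to $\Sigma_c$. It therefore lies in a fibre over $C/G$, and $\Sigma\cdot F=1$ forces it to be one of the $\Sigma_c$. So $\sum_c\Sigma_c$ is defined over $k$. The generic fibre of $\psi$ is thus a genus one curve with divisors of coprime degrees. By Riemann–Roch it has a rational point, which gives the section.

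Now $\psi$ sends an adelic point orthogonal to $(\operatorname{Br}X)[e^\infty]$ to one orthogonal to $(\operatorname{Br}E)[e^\infty]$. The period of $E$ divides $e$, so $E(\mathbf A)^{\operatorname{Br}E}\ne\emptyset$ by Theorem A. The section maps this set into $X(\mathbf A)^{\operatorname{Br}X}$. ∎

## Appendix. The factor 3 in Theorem C is necessary

Theorem 1.4 of [CV] allows $d=e$ for every type of bielliptic surface, provided that $\operatorname{Alb}^1_X$ is not a nontrivial divisible element of the Tate–Shafarevich group. The following example contradicts that statement.

**Proposition D.** *Let $k=\mathbf Q(\omega)$, with $\omega$ a primitive cube root of unity. There is a bielliptic surface $X/k$ with $\operatorname{Alb}^1_X(k)\neq\emptyset$ and an ample divisor $D$ with $D^2=2$, such that*
$$X(\mathbf A)^{(\operatorname{Br}X)[2^\infty]}\ne\emptyset,\qquad X(\mathbf A)^{\operatorname{Br}X}=\emptyset.$$

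For large $i$, the divisor $2^iD$ is very ample and its degree is a power of $2$.

**Step 1: the surface.** Fix $\gamma$ with $\gamma^3=10$. Consider the smooth cubics
$$A:\ x_0^3+x_1^3+x_2^3=3\gamma^{-1}x_0x_1x_2,\qquad C:\ y_0^3+\omega y_1^3+\omega^2y_2^3=0.$$
We regard them as curves over $k$ by means of the coordinates $(\gamma^{-1}x_0:x_1:x_2)$ and $(\gamma y_0:y_1:y_2)$. Then $A$ has the rational point $(0:1:-1)$.

Let $S$ act by $x_j\mapsto\omega^jx_j$ and $y_j\mapsto\omega^{-j}y_j$, and let $T$ shift both sets of indices cyclically. Galois fixes $S$ and permutes the elements $TS^i$. So $G=\langle S,T\rangle$ is a $k$-group scheme, geometrically $(\mathbf Z/3)^2$. It acts on the Hesse cubic $A$ as the translations by $A[3]$. It acts faithfully on $C$, where $T$ fixes $(1:1:1)$.

Thus $X=(A\times C)/G$ is bielliptic, and $\operatorname{Alb}^1_X=A/G$ has a rational point. The ample divisor $\sum x_jy_j=0$ is $G$-invariant and defined over $k$. It descends to an ample divisor $D$ with $D^2=2\cdot3\cdot3/9=2$.

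**Step 2: twists.** Let $K$ be $k$ or a completion of $k$. Let $(M,\sigma)$ be a cyclic cubic étale $K$-algebra, and let $\theta\in M$ have norm $10$. Write $u_j$ for the image of $\sigma^ju$ under a fixed homomorphism $M\to\bar K$. Define curves in $\mathbf P(M)\cong\mathbf P^2_K$ by
$$A_\theta:\ \sum_j\theta_ju_j^3=3u_0u_1u_2,\qquad C_\theta:\ \sum_j\omega^j\theta_j^{-1}u_j^3=0.$$
Choose cube roots of the $\theta_j$ with product $\gamma$. The substitutions $x_j=\theta_j^{1/3}u_j$ on $A_\theta$ and $y_j=\theta_j^{-1/3}u_j$ on $C_\theta$ identify $A_\theta\times C_\theta$ with the twist of $A\times C\to X$ by a class $\xi(\theta)\in H^1(K,G)$. The image of this class in $H^1(K,G/\langle S\rangle)=H^1(K,\mathbf Z/3)$ is the class of $(M,\sigma)$.

For $M=K^3$, any permutation of $(10,1,1)$ gives the zero class, and the change
$$\theta_j\longmapsto\theta_jb_j^3/(b_0b_1b_2),\qquad b_j\in K^\times,\tag{2}$$
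preserves $\xi(\theta)$.

**Step 3: local points.** At finite places $v\nmid30$, the curve $C$ has good reduction, and so has a point. At $v\mid3$ it has a point because $10$ is a cube in $\mathbf Q_3$. At $v\mid10$, take $\theta=(10,\omega,\omega^2)$. Then $C_\theta$ contains $(0:1:-1)$, and $A_\theta$ contains $(u:1:1)$, where $u$ is a root of $10u^3-3u-1$ given by Hensel's lemma.

Hence $X(\mathbf A)\neq\emptyset$. The period of $A\times C$ divides $3$, so Theorem B with $d=3$ gives $X(\mathbf A)^{(\operatorname{Br}X)[2^\infty]}\ne\emptyset$.

It remains to show that $X(\mathbf A)^{\operatorname{Br}X}=\emptyset$. We use the descent theorem [Sk, Theorem 6.1.2]: if this set is nonempty, then every $X$-torsor under a finite commutative $k$-group has an everywhere locally soluble twist. We show that $A\times C\to X$ has no such twist.

**Step 4: the locally soluble twists of $A$.** Their classes form the $3$-Selmer group $\operatorname{Sel}\subset H^1(k,G)$. Let $\xi_\pm=\xi(1+r)$, where $M=k(r)$, $r^3=9$ and $\sigma r=\omega^{\pm1}r$. These classes lie in $\operatorname{Sel}$, because $u=1$ is a point of $A_{1+r}$. We claim that
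$$\operatorname{Sel}=\{0,\xi_+,\xi_-\}.$$

Let $\xi\in\operatorname{Sel}$, with associated cubic algebra $M$. The functions $w_j=\gamma x_j^3/(x_0x_1x_2)$ on $A$ are defined over $k$, fixed by $S$, and permuted cyclically by $T$. Evaluating them at a general local point of the twist gives an element $w\in M_v=M\otimes k_v$ of trace $3$ and norm $10$.

* If $v\mid10$ and $M_v$ were a field, all conjugates of $w$ would have positive valuation. This contradicts the trace.
* If $v\nmid30$ and $M_v$ were ramified, the conjugates would be congruent units. The trace would give $w\equiv1$, and the norm would give $10\equiv1\pmod v$, which is false.

Since $\mathbf Z[\omega]$ is principal, the Kummer class of $M$ therefore lies in $\langle\omega,3\rangle$. It lies in $\langle3\rangle$, because $M$ splits at $2$, where $3$ is a cube and $\omega$ is not. After subtracting $\xi_+$ or $\xi_-$ if necessary, we may assume $M=k^3$. We must then show that $\xi=0$.

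Now $\xi$ comes from $H^1(k,\langle S\rangle)$, so $\xi=\xi(\theta)$ with $\theta=(10,b,b^{-1})$ for some $b\in k^\times$. At each finite $v$, a local point gives a change (2) after which $\sum\theta_j=3$. If these $\theta_j$ are not all integral, their valuations are $(-i,-i,2i+v(10))$ up to order, and a further change makes them integral. As $\mathbf Z[\omega]$ is principal, a global change makes $\theta$ integral everywhere.

Adjusting signs by (2), we obtain $\theta_j=\varepsilon_jn_j$. Here the $\varepsilon_j$ are cube roots of unity with product $1$, and $(n_j)$ is a permutation of $(10,1,1)$ or $(1,-2,-5)$. The $\varepsilon_j$ are either distinct or all equal.

Suppose they are distinct. Put $\lambda=\sqrt{-3}$ and take a primitive point of $A_\theta$ over $\mathbf Z_3[\omega]$. Cubes are $0$ or $\pm1$ modulo $\lambda^3$. Reducing the equation modulo $3$ shows that, up to a common sign, all $u_j^3\equiv1\pmod{\lambda^3}$. Then
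$$\sum\theta_ju_j^3\equiv\sum\varepsilon_j(n_j-1)\equiv\sum(n_j-1)=\pm9\equiv0\pmod{\lambda^3}.$$
But $3u_0u_1u_2\not\equiv0\pmod{\lambda^3}$. So the $\varepsilon_j$ are equal, and by (2) we may take them to be $1$.

If $\theta=(1,-2,-5)$ up to order, the equation of $A_\theta$ reads
$$sq=3(u_1^3+2u_2^3),\qquad s=\sum u_j,\quad q=\tfrac12\sum_{i<j}(u_i-u_j)^2.$$
Take a primitive solution over $\mathbf Z_3$. Since $q\equiv s^2\pmod 3$, we have $3\mid s$ and $9\mid sq$. Hence $u_0\equiv u_1\equiv u_2\not\equiv0\pmod3$. Then $27\mid sq$, whereas the right side is $\pm9$ modulo $27$. So there is no $\mathbf Q_3$-point. A plane cubic with a point over a quadratic extension has a rational point, so there is no $\mathbf Q_3(\omega)$-point either.

Thus $\theta$ is a permutation of $(10,1,1)$ and $\xi=0$. This proves the claim.

**Step 5: the three corresponding twists of $C$ are not everywhere locally soluble.** For $\xi=0$ and $\xi=\xi_+$, work over $\mathbf Q_2(\omega)$. In the second case take $r\in\mathbf Z_2$, so that $\theta_j=1+\omega^jr$. Both curves have the form $\sum c_ju_j^3=0$, with $v(c_0)=-1$ and $\{c_1,c_2\}\equiv\{\omega,\omega^2\}\pmod2$. Cubes of units are $1$ modulo $2$. So $c_1u_1^3+c_2u_2^3$ has valuation $3\min(v(u_1),v(u_2))$ and cannot cancel $c_0u_0^3$.

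For $\xi=\xi_-$, the equation says that the coefficient of $r$ in $u^3/(1+r)$, in the basis $1,r,r^2$, vanishes. This cubic is defined over $\mathbf Q$, so it suffices to show that it has no $\mathbf Q_3$-point. Write $r=\rho^2$ with $\rho^3=3$. Multiplying $u$ by $\rho$ multiplies $u^3$ by $3$, so we may take $u$ to be a unit of $\mathbf Z_3[\rho]$. Then $u^3\equiv\pm1\pmod3$, and
$$u^3/(1+r)\equiv\pm(1-\rho^2)\pmod{3\mathbf Z_3[\rho]}.$$
The coefficient of $r=\rho^2$ is nonzero. This proves Proposition D. ∎

In this situation, the argument of [CV, §5.1.2] asserts that some multiple fibre of $X\to C/G$ is defined over $k$. In the example, Galois permutes the three multiple fibres transitively, because it permutes the corresponding stabilizers $\langle TS^i\rangle$.
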